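\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\cost}{cost}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W}[1]}

\begin{document}

\title{Almost Stable Roommates:\\ The Exact Threshold of Approximability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A roommates market may have no stable matching, and then one looks for a matching with as few blocking pairs as possible.
For preference lists of length at most $d$, Bir\'o, Manlove and McDermid (Theoret.\ Comput.\ Sci.\ 432, 2012) gave a $(2d-3)$-approximation and ruled out some constant factor above $1$.
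For $n$ agents with arbitrary strict lists, Abraham, Bir\'o and Manlove (WAOA 2005) ruled out the factor $n^{1/2-\varepsilon}$, while a factor $O(n)$ is achievable.

We close both gaps.
Our main result is that for every $d\ge 3$ and $\varepsilon>0$, approximation within $2d-3-\varepsilon$ is $\NP$-hard.
For complete lists, approximation within $n^{1-\varepsilon}$ is $\NP$-hard, and unless $\FPT=\Wone$ no computably sublinear factor can be reached even in fixed-parameter time.
We also show that the exact problem is $\Wone$-hard in the number of blocking pairs for lists of length three, the shortest length at which it is $\NP$-hard.

Our reductions carry the alternating-path technique of Mnich and Schlotter from marriage markets with covering constraints to roommates markets without side constraints.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The \textsc{Stable Roommates} problem goes back to the 1962 paper of Gale and Shapley~\cite{GS}.
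Each of $n$ agents ranks some of the other agents in strict order, and the agents are to be arranged in disjoint pairs.
Two agents block a matching if both would rather be together than stay as they are, and a matching without blocking pairs is stable.
The model applies to markets that do not split into two sides, such as the sharing of rooms, pairings in tournaments, and pairwise kidney exchange; see Manlove~\cite[Chapter~4]{Manlove}.

Gale and Shapley noticed that such a market may have no stable matching.
Irving~\cite{Irving} showed how to decide in polynomial time whether it has one, and Tan~\cite{Tan} identified the obstruction as a collection of odd cycles of preferences.
When the answer is negative, a clearing house must still produce some matching.
This led Abraham, Bir\'o and Manlove~\cite{ABM} to the problem of minimizing the number of blocking pairs, which we call \textsc{Almost Stable Roommates} (ASR).

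Abraham et al.\ proved that ASR is $\NP$-hard to approximate within $n^{1/2-\varepsilon}$.
They reached $n^{1-\varepsilon}$ only by allowing ties in the lists.
Since agents usually rank few partners, Bir\'o, Manlove and McDermid~\cite{BMM} turned to lists of length at most $d$.
They solved the case $d\le2$ in polynomial time and gave a $(2d-3)$-approximation for $d\ge3$.
Their factor improves to $2d-4$ if the instance has no \emph{elitist} odd cycle, in which everybody ranks the successor first and the predecessor second.
On the negative side, they showed that some factor $c>1$ is $\NP$-hard to achieve for $d=3$.
To our knowledge, neither the gap for bounded lists nor the gap for unbounded lists has been closed since.

In this paper we close both.
The tools come from a different problem.
Mnich and Schlotter~\cite{MS} studied two-sided markets in which certain agents must be matched.
In their hardness proof, such a constraint starts an alternating path that costs only one or two blocking pairs however long it is, and the route of the path encodes a choice.
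We show that odd cycles can take over the role of these constraints, and that they can do so without any loss in the approximation gap.

\subsection{Our Results}
\label{sec:results}
Write $\opt$ for the least number of blocking pairs of a matching.
All preferences in this paper are strict.

\begin{theorem}
\label{thm:main}
Let $\varepsilon>0$.
\begin{enumerate}
\item[(a)] For every fixed $d\ge3$, ASR with lists of length at most $d$ is $\NP$-hard to approximate within $2d-3-\varepsilon$.
Without elitist odd cycles, it is $\NP$-hard to approximate within $2d-4-\varepsilon$.
\item[(b)] ASR with complete lists is $\NP$-hard to approximate within $n^{1-\varepsilon}$.
Unless $\FPT=\Wone$, no fixed-parameter algorithm with parameter $\opt$ achieves a factor $n/g(n)$, for any computable, nondecreasing and unbounded function $g$.
\item[(c)] ASR with lists of length at most $3$ is $\Wone$-hard parameterized by the number of blocking pairs.
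\end{enumerate}
\end{theorem}

Thus both guarantees of Bir\'o et al.\ are optimal for every $d\ge 3$, unless $\mathsf P=\NP$.
Under the Exponential Time Hypothesis (ETH) they remain optimal among fixed-parameter algorithms (Corollary~\ref{cor:fpt}).
Table~\ref{tab:results} compares the new bounds with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
preference lists & achievable & ruled out before & ruled out here\\
\midrule
length $\le d$ & $2d-3$ \cite{BMM} & some $c>1$ \cite{BMM} & $2d-3-\varepsilon$ (Theorem~\ref{thm:bounded})\\
length $\le d$, no elitist cycle & $2d-4$ \cite{BMM} & & $2d-4-\varepsilon$ (Theorem~\ref{thm:nonelitist})\\
unbounded & $O(n)$ \cite{ABM,BMM} & $n^{1/2-\varepsilon}$ \cite{ABM} & $n^{1-\varepsilon}$ (Theorem~\ref{thm:unbounded})\\
unbounded, $\FPT$ time & $O(n)$ \cite{ABM,BMM} & $h(\opt)$ \cite{CRS} & $h(\opt)\,n/g(n)$ (Theorem~\ref{thm:unbounded})\\
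\bottomrule
\end{tabular}
\caption{Approximation factors for ASR. Here $h$ is any computable function and $g$ is as in Theorem~\ref{thm:main}. The last row assumes $\FPT\ne\Wone$, and the other rows assume $\mathsf P\ne\NP$.}
\label{tab:results}
\end{table}

\subsection{Related Work}
\label{sec:related}
We take three ideas from Mnich and Schlotter~\cite{MS}.
The first is to make a selection by shifting a matching along a long alternating path, with lists of length three.
The second is to test consistency by an edge in the middle of two lists, which blocks when one path is shifted and another is not.
The third is to replace covering constraints by forcing gadgets that charge for a violation.
Their forcing gadgets still need one constrained agent, as an unconstrained two-sided market always has a stable matching.
Ours need none, and are built from the cyclic triangle in the example of Gale and Shapley~\cite{GS}.

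Chen, Hermelin, Sorge and Yedidsion~\cite{CHSY} proved that ASR is $\Wone$-hard for lists of length five, with a corresponding lower bound under ETH.
They also studied the number of agents in blocking pairs.
Like them, we reduce from \textsc{Multicolored Independent Set} in Section~\ref{sec:three} and use cyclic preferences to force a selection.
Chen, Roy and Simola~\cite{CRS} excluded fixed-parameter approximation within any function of $\opt$.
Other ways of measuring instability have been proposed recently~\cite{GKM,GM}.

In two-sided markets, the analogous question is to find a maximum-cardinality matching with the fewest blocking pairs.
It is hard to approximate within $n^{1-\varepsilon}$~\cite{BMMi}, even for lists of length three~\cite{HIM}.
Making a single conflict produce many blocking pairs, as we do below, is a device familiar from that work.
The algorithm of Bir\'o et al.\ shows that short lists behave quite differently in ASR.

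\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:three} introduces the selection gadget used in all our reductions and proves Theorem~\ref{thm:main}(c).
Section~\ref{sec:upper} recalls the known upper bound.
Parts (b) and (a) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:unbounded} and~\ref{sec:bounded}, respectively.

\section{Preliminaries}
\label{sec:prelim}
An instance $I$ of ASR is a simple graph, whose vertices are called \emph{agents}, together with a list $L(a)$ for each agent $a$ that orders the neighbors of $a$ from best to worst.
The lists are \emph{complete} if the graph is complete.
An edge $\{a,a'\}$ \emph{blocks} a matching $M$ if each of $a,a'$ is unmatched or prefers the other to its partner in $M$.
We let $\opt(I)$ be the minimum number of blocking edges over all matchings.
Inside a list, $[X]$ stands for the agents of a set $X$ in arbitrary order.

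An instance $I$ \emph{extends} an instance $J$ if each agent of $J$ is an agent of $I$ and its list in $J$ is a prefix of its list in $I$.
For a matching $M$ of $I$, let $M_J$ consist of the edges of $M$ that belong to $J$.
An agent of $J$ compares its neighbors in $J$ with a newly appended partner just as it compares them with being unmatched.
This gives the following.

\begin{observation}
\label{obs:extend}
Let $I$ extend $J$, and let $M$ be a matching of $I$.
An edge of $J$ blocks $M$ in $I$ if and only if it blocks $M_J$ in $J$.
An edge outside $J$ does not block $M$ if one of its ends is matched by $M_J$.
\end{observation}

A \emph{ring} is a cycle $c_1,\dots,c_\kappa$ of odd length $\kappa\ge3$ in which every $c_i$ prefers its \emph{successor} $c_{i+1}$ to its \emph{predecessor} $c_{i-1}$; indices are taken modulo $\kappa$.
The ring is \emph{elitist} if every list $L(c_i)$ begins with $c_{i+1},c_{i-1}$.
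Elitist rings are the elitist odd cycles of the introduction, called elitist odd parties in~\cite{BMM}.

\paragraph{Parameterized complexity.}
A \emph{fixed-parameter algorithm} with parameter $k$ runs in time $f(k)\cdot|I|^{O(1)}$ for a computable function $f$.
A $\Wone$-hard problem has no such algorithm unless $\FPT=\Wone$.
In \textsc{Multicolored Independent Set} we are given an $N$-vertex graph $G$ whose vertices are partitioned into nonempty independent classes $V_1,\dots,V_k$.
A \emph{solution} is an independent set with one vertex from each class.
Deciding whether a solution exists is $\NP$-hard and $\Wone$-hard with parameter $k$, and under ETH it cannot be done in time $f(k)N^{o(k)}$ for any computable $f$~\cite[Chapters~13 and~14]{Cygan}.
By duplicating vertices, we may assume that every $|V_i|$ is odd and at least $3$.

\paragraph{Label Cover.}
An instance of \textsc{Label Cover} consists of a bipartite graph without isolated vertices, a label set $\Sigma$, and a nonempty relation $R_e\subseteq\Sigma\times\Sigma$ for each edge $e=(u,v)$.
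We call the vertices \emph{variables} and the edges \emph{constraints}.
A labeling $\lambda$ satisfies $e$ if $(\lambda(u),\lambda(v))\in R_e$.
The \emph{value} of the instance is the largest fraction of constraints satisfied by one labeling.

\begin{theorem}[\cite{ALMSS,AS,Raz}]
\label{thm:lc}
For every $\delta>0$, it is $\NP$-hard to distinguish \textsc{Label Cover} instances of value $1$ from those of value at most $\delta$.
\end{theorem}

\section{Parameterized Intractability of ASR with Lists of Length Three}
\label{sec:three}
We begin with the exact problem, where our selection gadget appears in its simplest use.

\begin{theorem}
\label{thm:three}
Deciding whether $\opt(I)\le b$ is $\Wone$-hard with parameter $b$, even if all lists have length at most $3$.
\end{theorem}

We need one fact about rings.

\begin{proposition}
\label{prop:ring}
Let $c_1,\dots,c_\kappa$ be a ring and $M$ a matching.
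Suppose that no $c_i$ has a partner other than $c_{i+1}$ whom it prefers to $c_{i-1}$.
Then some $c_i$ is not matched along an edge of the ring, and for every such $c_i$ the edge $\{c_{i-1},c_i\}$ blocks $M$.
In particular, an elitist ring contains a blocking edge for every matching.
\end{proposition}
\begin{proof}
Such a $c_i$ exists because $\kappa$ is odd.
By assumption, it is unmatched or has a partner worse than $c_{i-1}$.
The agent $c_{i-1}$ is not matched to $c_i$, so it is unmatched or has a partner no better than $c_{i-2}$.
As it prefers $c_i$ to $c_{i-2}$, the edge blocks.
\end{proof}

\noindent\textbf{Tracks.}
A \emph{track} of length $\ell\ge1$ is a path $m_0,w_1,m_1,\dots,w_\ell,m_\ell,w_{\ell+1}$.
We call $m_0$ its \emph{entry} and $w_{\ell+1}$ its \emph{exit}.
For $1\le j\le\ell$ we call $w_j$ a \emph{woman} and $m_j$ a \emph{man}; these are only names, as our instances are not bipartite.
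Their lists are
\[
L(w_j)=(m_{j-1},\ *,\ m_j),\qquad L(m_j)=(w_j,\ *,\ w_{j+1}).
\]
Each $*$ is a possibly empty sequence of agents from other tracks, and the corresponding edges are \emph{cross edges}.
The edges $\{w_j,m_j\}$ are the \emph{rest edges}, and the edges $\{m_j,w_{j+1}\}$ for $0\le j\le\ell$ are the \emph{forward edges}.
In a given matching, the track is \emph{idle} if all its rest edges are used, and \emph{shifted} if all its forward edges are used.
The men of an idle track and the women of a shifted track have their first choices.

\medskip
\noindent\textbf{Selectors.}
Let $\kappa\ge3$ be odd.
A \emph{selector} consists of a \emph{source ring} $s_1,\dots,s_\kappa$, a \emph{sink ring} $t_1,\dots,t_\kappa$, and $\kappa$ disjoint tracks, where track $i$ has entry $s_i$ and exit $t_i$.
If $w^i$ is the first woman and $m^i$ the last man of track $i$, then
\[
L(s_i)=(s_{i+1},s_{i-1},w^i),\qquad L(t_i)=(m^i,t_{i+1},t_{i-1}).
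\]
Only the men of a selector may have cross edges.
By the edges of the selector we mean its ring, rest and forward edges.

The \emph{standard matching for track $i$} shifts track $i$, leaves all other tracks idle, and contains the edges $\{s_{i+j},s_{i+j+1}\}$ and $\{t_{i+j},t_{i+j+1}\}$ for $j=1,3,\dots,\kappa-2$.
It matches every agent of the selector; see Figure~\ref{fig:selector}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.5cm,y=1.1cm,
  ag/.style={circle,draw,fill=white,inner sep=1.8pt},
  wo/.style={rectangle,draw,fill=white,inner sep=2.4pt}]
\foreach \i in {1,2,3}{
  \node[ag,label=above right:{$s_{\i}$}] (s\i) at (0,-\i) {};
  \node[wo] (a\i) at (1,-\i) {};
  \node[ag] (b\i) at (2,-\i) {};
  \node[wo] (c\i) at (3,-\i) {};
  \node[ag] (d\i) at (4,-\i) {};
  \node[ag,label=above left:{$t_{\i}$}] (t\i) at (5,-\i) {};
  \draw (s\i)--(a\i)--(b\i)--(c\i)--(d\i)--(t\i);
  \draw[dotted,thick] (b\i)--++(0,-0.45);
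  \draw[dotted,thick] (d\i)--++(0,-0.45);
}
\node at (1,-0.65) {$w_1$}; \node at (2,-0.65) {$m_1$};
\node at (3,-0.65) {$w_2$}; \node at (4,-0.65) {$m_2$};
\draw (s1)--(s2); \draw (t1)--(t2);
\draw[dashed] (s1) to[bend right=50] (s3);
\draw (t1) to[bend left=50] (t3);
\foreach \p/\q in {s1/a1,b1/c1,d1/t1,a2/b2,c2/d2,a3/b3,c3/d3,s2/s3,t2/t3}
  {\draw[line width=2pt] (\p)--(\q);}
\end{tikzpicture}
\caption{A selector with three tracks. The standard matching for track $1$ is bold, and its only blocking edge is dashed. Dotted lines indicate cross edges.}
\label{fig:selector}
\end{figure}

\begin{lemma}
\label{lem:standard}
If $M$ contains a standard matching of a selector, then exactly one edge of the selector blocks $M$.
\end{lemma}
\begin{proof}
Let track $i$ be the shifted one.
Its rest edges do not block, since its women have their first choices.
A forward edge $\{m_j,w_{j+1}\}$ of an idle track does not block, since $m_j$ prefers its partner; this includes the case $j=0$.
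In either ring, the agents with indices $i+1,i+3,\dots,i+\kappa-2$ are matched to their successors and so do not block with their predecessors.
This leaves $\{t_{i-1},t_i\}$ and $\{s_{i-1},s_i\}$.
The former does not block because $t_i$ has its first choice, and the latter blocks by Proposition~\ref{prop:ring}.
\end{proof}

The next lemma says that a selector which shifts no track suffers two separate defects.

\begin{lemma}
\label{lem:selector}
Let $M$ be a matching in an instance containing a selector $S$, with lists as above.
\begin{enumerate}
\item[(a)] Some edge of the source ring blocks $M$.
\end{enumerate}
If no track of $S$ is shifted, then in addition:
\begin{enumerate}
\item[(b)] Some woman or sink agent of $S$ is unmatched, and some rest edge or sink ring edge of $S$ blocks $M$.
\item[(c)] Some man of $S$ is matched along a cross edge, or some man or source agent of $S$ is unmatched and its forward edge blocks $M$.
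\end{enumerate}
\end{lemma}
\begin{proof}
The source ring is elitist, so Proposition~\ref{prop:ring} gives (a).

For (b), suppose first that no $t_i$ is matched along its track.
Then Proposition~\ref{prop:ring} yields an unmatched sink agent and a blocking edge in the sink ring.
Otherwise the last forward edge of some track is in $M$.
On this track take the largest $j$ with $\{m_{j-1},w_j\}\notin M$.
It exists because the track is not shifted, and $1\le j\le\ell$.
Then $m_j$ is matched to $w_{j+1}$.
Since $w_j$ has no cross edge, she is unmatched, and $\{w_j,m_j\}$ blocks.

For (c), take an $s_i$ that is not matched within its ring.
On track $i$ take the smallest $j\ge0$ with $\{m_j,w_{j+1}\}\notin M$.
If $j\ge1$, then $w_j$ is matched to $m_{j-1}$.
So in all cases $m_j$ is unmatched or matched along a cross edge.
If $m_j$ is unmatched, it blocks with $w_{j+1}$, whose first choice it is.
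\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $G$, with classes $V_1,\dots,V_k$, be an instance of \textsc{Multicolored Independent Set}.
For each class $V_i$ create a selector with one track for every $v\in V_i$, of length $\max\{1,\deg_G(v)\}$.
For each edge $\{u,v\}$ of $G$, put a cross edge between a man of the track of $u$ and a man of the track of $v$, using no man twice.
All lists have length at most $3$.
We show that the resulting instance $I$ has $\opt(I)\le k$ if and only if $G$ has a solution.

``$\Rightarrow$'':
Let $M$ have at most $k$ blocking edges.
By Lemma~\ref{lem:selector}(a), all of them lie in source rings.
By Lemma~\ref{lem:selector}(b), each selector therefore has a shifted track; choose one in each.
A cross edge between two shifted tracks would block, since both its ends have their last choices.
Hence the chosen tracks correspond to a solution.

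``$\Leftarrow$'':
Given a solution, take in each selector the standard matching for the track of the solution vertex.
Every cross edge has an end on an idle track, and that man has his first choice.
By Lemma~\ref{lem:standard}, exactly $k$ edges block.
\end{proof}

The reduction has $b=k$ and creates $O(N^2)$ agents.
So the $n^{O(b)}$ algorithm of Abraham et al.~\cite{ABM} cannot be improved substantially even for the shortest nontrivial lists.

\begin{corollary}
Under ETH, there is no computable $f$ such that $\opt(I)\le b$ can be decided in time $f(b)\,n^{o(b)}$ for lists of length at most $3$.
\end{corollary}

\section{Approximation in Polynomial Time}
\label{sec:upper}
The result of this section is not new.
We recall the argument because it shows what a tight reduction must accomplish, and that $d$ need not be constant.

\begin{theorem}[Bir\'o, Manlove and McDermid~\cite{BMM}]
\label{thm:upper}
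For lists of length at most $d$, where $d\ge3$, ASR can be approximated in polynomial time within $2d-3$, and within $2d-4$ if there is no elitist ring.
\end{theorem}
\begin{proof}
Let every agent rank itself below its whole list.
Tan~\cite{Tan} showed that one can find in polynomial time a \emph{stable partition}.
This is a permutation $\pi$ of the agents such that (i) $\pi(a)$ is $a$ or a neighbor of $a$, (ii) $a$ prefers $\pi(a)$ to $\pi^{-1}(a)$ whenever they differ, and (iii) there is no edge $\{a,a'\}$ where $a$ prefers $a'$ to $\pi^{-1}(a)$ and $a'$ prefers $a$ to $\pi^{-1}(a')$.
Let $\pi$ have $q$ odd cycles of length at least $3$.
These are rings; say that $q_1$ of them are elitist.
Abraham et al.~\cite{ABM} proved $q\le2\opt$, and Proposition~\ref{prop:ring} gives $q_1\le\opt$.

Omit one agent from each of the $q$ rings, choosing if possible an agent whose predecessor is not second on its list.
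Match the remaining agents of all nontrivial cycles in consecutive pairs.
By (iii), every blocking edge $\{a,a'\}$ has an end $a$ that does not prefer $a'$ to $\pi^{-1}(a)$.
This $a$ is not a fixed point, and by (ii) it is not matched, so it was omitted.
Moreover, $a'$ stands at or after $\pi^{-1}(a)$ in $L(a)$.
There are at most $d-1$ such positions if the ring of $a$ is elitist, and at most $d-2$ otherwise.
So at most $(d-2)q+q_1$ edges block, which gives both bounds.
\end{proof}

Taking $d=n-1$ gives a factor of at most $2n$ for arbitrary lists.

\section{ASR with Preference Lists of Unbounded Length}
\label{sec:unbounded}
We now show that the linear factor has the right order of magnitude.

\begin{theorem}
\label{thm:unbounded}
The following hold for ASR with complete lists.
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$, approximation within $n^{1-\varepsilon}$ is $\NP$-hard.
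\item[(b)] Let $f,g,h$ be computable functions from the natural numbers to the positive integers, with $g$ nondecreasing and unbounded.
Unless $\FPT=\Wone$, no algorithm achieves the factor $h(\opt)\,n/g(n)$ in time $f(\opt)\,n^{O(1)}$.
\end{enumerate}
\end{theorem}

The proof needs a gadget that charges $B$ blocking pairs for leaving any agent unmatched, and that has only $O(B)$ agents in total.
Let $J$ be an instance with agent set $A$, and let $B\ge1$.
We add agents $p_i,x_i,y_i,z_i$ for $1\le i\le B$.
Let $P$ be the set of all $p_i$, and let $Z$ be the set of all $x_i,y_i,z_i$.
Append $[P]$ to the list of every agent in $A$, and set
\[
\begin{array}{ll}
L(p_i)=([A],[Z\setminus\{x_i\}],x_i), \qquad & L(x_i)=(p_i,y_i,z_i,[P\setminus\{p_i\}]),\\[2pt]
L(y_i)=(z_i,x_i,[P]), & L(z_i)=(x_i,y_i,[P]).
\end{array}
\]
Call this extension $J^B$.
Each triple $x_i,y_i,z_i$ is a ring.

\begin{lemma}
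\label{lem:global}
\begin{enumerate}
\item[(a)] Every perfect matching of $J$ extends to a perfect matching of $J^B$ with the same blocking edges.
\item[(b)] If $M$ is a matching of $J^B$ and $M_J$ is not perfect in $J$, then at least $B$ edges block $M$, and at least $B$ agents lie on blocking edges.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), add all edges $\{p_i,x_i\}$ and $\{y_i,z_i\}$.
Then every $x_i$ and $y_i$ has its first choice, and every $z_i$ and every agent of $A$ prefers its partner to all of $P$.
So no new edge blocks.

For (b), we first find an agent $c\in A\cup Z$ that is unmatched by $M$.
Let $a\in A$ be unmatched by $M_J$.
If $a$ is unmatched by $M$, take $c=a$.
Otherwise $a$ is matched into $P$, so at most $B-1$ agents of $Z$ are matched into $P$.
Then one of the $B$ triples has no member matched outside the triple, and by parity it contains an unmatched agent $c$.

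Now fix $i$.
If $\{p_i,x_i\}\in M$, then $c\ne x_i$ and $\{c,p_i\}$ blocks.
Otherwise Proposition~\ref{prop:ring} applies to the ring $x_i,y_i,z_i$ and gives a blocking edge within it.
The edges obtained for different $i$ are distinct, and the edge for $i$ contains one of $p_i,x_i,y_i,z_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Let $G$ be an instance of \textsc{Multicolored Independent Set} with $N$ vertices and $k$ classes, and let $\ell\ge4N$.
Build $J$ with one selector per class and one track of length $\ell$ per vertex.
For every edge $\{u,v\}$ of $G$, add all $\ell^2$ cross edges between the men of the tracks of $u$ and $v$, ordered arbitrarily within the slots $*$.
Then $J$ has $N(2\ell+2)\le\ell^2$ agents.
Put $B=\ell^2$, and obtain $I$ from $J^B$ by appending all missing agents to each list.
The number $n$ of agents satisfies $4\ell^2\le n\le5\ell^2$.

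\begin{claim}
\label{claim:gap}
If $G$ has a solution, then $\opt(I)\le k$. Otherwise $\opt(I)\ge n/5$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:gap}]
A solution gives a perfect matching of $J$ with $k$ blocking edges, exactly as in Theorem~\ref{thm:three}.
By Lemma~\ref{lem:global}(a) and Observation~\ref{obs:extend}, it extends to $I$ with no further blocking edges.

Suppose that there is no solution.
By Observation~\ref{obs:extend}, it suffices to find $\ell^2$ blocking edges for every matching $M$ of $J^B$.
If $M_J$ is not perfect, Lemma~\ref{lem:global}(b) provides them.
If it is perfect, then each selector has a shifted track by Lemma~\ref{lem:selector}(b).
Two of these tracks belong to adjacent vertices of $G$, and all $\ell^2$ cross edges between them block.
\renewcommand{\qedsymbol}{$\Diamond$}
\end{proof}

For (a), take $\ell=\max\{4N,(5k)^{\lceil1/\varepsilon\rceil}\}$.
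The reduction is polynomial and $k\,n^{1-\varepsilon}<n/5$, so an $n^{1-\varepsilon}$-approximation separates the two cases of the claim.

For (b), we may assume that $f$ and $h$ are nondecreasing.
Take the least $\ell\ge4N$ with $g(4\ell^2)>5k\,h(k)$.
It is at most the maximum of $4N$ and a computable function of $k$.
Run the supposed algorithm for the time it is allowed when $\opt\le k$, and accept if it returns a matching with fewer than $n/5$ blocking edges.
If $G$ has a solution, it returns a matching with at most $k\,h(k)\,n/g(n)<n/5$ blocking edges.
Otherwise no acceptable matching exists.
This is a fixed-parameter algorithm for \textsc{Multicolored Independent Set}.
\end{proof}

The construction also handles the second objective studied by Chen et al.~\cite{CHSY}.

\begin{corollary}
For every $\varepsilon>0$, the minimum number of agents that lie on blocking edges is $\NP$-hard to approximate within $n^{1-\varepsilon}$, even for complete lists.
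\end{corollary}
\begin{proof}
Use $B=\ell$ in place of $B=\ell^2$, so that $\ell\le n\le8N\ell$.
The proof of Claim~\ref{claim:gap} gives at most $2k$ such agents if $G$ has a solution, and at least $\ell$ otherwise.
The ratio is at least $n/(16Nk)$, which exceeds $n^{1-\varepsilon}$ once $\ell>(16Nk)^{1/\varepsilon}$.
\end{proof}

\section{ASR with Preference Lists of Length at most $d$}
\label{sec:bounded}
Fix $d\ge3$.
We show that each of the two factors in Theorem~\ref{thm:upper} is optimal.

\subsection{General instances}
\label{sec:general}

\begin{theorem}
\label{thm:bounded}
For every $\varepsilon>0$, ASR with lists of length at most $d$ is $\NP$-hard to approximate within $2d-3-\varepsilon$.
\end{theorem}

\noindent\textbf{High-level description.}
A selector with a standard matching costs one blocking pair.
We want a selector with no shifted track to cost $2d-3$.
By Lemma~\ref{lem:selector}, such a selector has three blocking edges and two unmatched agents, provided that none of its cross edges is in the matching.
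Its agents have $d-3$ free positions in their lists, which we use to charge $d-3$ for being unmatched.
The total is then $3+2(d-3)=2d-3$.

The difficulty is the proviso.
If a cross edge joined two selectors, as in the previous sections, then matching along it would repair a defect in both of them at once.
We therefore let cross edges run only from the men of selectors to the women of separate paths, called switches.
Matching along such an edge displaces a man of the switch, so the defect is moved but is still paid for.
A track can be shifted cheaply only if the switches linked to it are turned on, and every switch that is turned on has a price.
The gap of \textsc{Label Cover} ensures that, in a negative instance, any affordable set of switches helps only a small fraction of the selectors.

\medskip
\noindent\textbf{Forcing gadgets with short lists.}
We define gadgets $T_j$, $j\ge1$, by recursion.
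To \emph{attach} a copy of $T_j$ to an agent $a$, its \emph{owner}, create agents $p,x,y,z$ with
\[
L(p)=(a,x),\qquad L(x)=(p,y,z),\qquad L(y)=(z,x),\qquad L(z)=(x,y),
\]
and append the \emph{port} $p$ to $L(a)$.
Then attach $j-1$ new copies of $T_{j-1}$ to each of $x,y,z$; for $j=1$ nothing more is attached.
The agents and edges of the copy are all those created in this process, including the edge $\{a,p\}$.
Their number depends only on $j$, and the new agents have lists of length at most $j+2$.
The \emph{default matching} of the copy consists of $\{p,x\}$, $\{y,z\}$, and the default matchings of the copies attached to $x,y,z$.

\begin{lemma}
\label{lem:local}
Let $M$ be a matching.
\begin{enumerate}
\item[(a)] If $M$ contains the default matching of a copy of $T_j$, then no edge of the copy blocks, except possibly the edge between owner and port.
\item[(b)] If the port of a copy of $T_j$ is matched to its owner, then at least $j$ edges of the copy block.
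\item[(c)] Let $a$ own $i\le j$ copies of $T_j$.
If $a$ is unmatched or matched to one of their ports, then at least $i$ edges of these copies block.
\end{enumerate}
\end{lemma}
\begin{proof}
In the default matching, $x$ has its first choice, so neither $\{x,y\}$ nor $\{x,z\}$ blocks.
Each of $x,y,z$ prefers its partner to the ports of the copies it owns.
Thus (a) follows by induction.

We prove (b) by induction as well.
Since $x$ is not matched to $p$, Proposition~\ref{prop:ring} applies to the ring $x,y,z$.
It gives a blocking edge in the ring, which settles the case $j=1$.
It also gives an agent $c\in\{x,y,z\}$ that is unmatched or matched to the port of a copy it owns.
In the first case, $c$ blocks with the ports of all its $j-1$ copies, being their first choice.
In the second case, the induction hypothesis gives $j-1$ further blocking edges.

For (c), an unmatched $a$ blocks with all $i$ ports, and otherwise (b) applies.
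\end{proof}

\noindent\textbf{Switches.}
A \emph{switch} is a track whose entry and exit have been deleted.
It is thus a path $w_1,m_1,\dots,w_\ell,m_\ell$ with $\ell$ rest edges and $\ell-1$ forward edges.
Each of $w_2,\dots,w_\ell$ will have exactly one cross edge, and the other agents will have none.
The switch is \emph{on} if all its forward edges are in the matching and $w_1$ and $m_\ell$ are unmatched.
It is \emph{touched} if at least one forward edge is in the matching.

\begin{lemma}
\label{lem:switch}
For any matching, the number of unmatched men in a switch is at least the number of its women matched along cross edges.
A touched switch has at least one unmatched man.
\end{lemma}
\begin{proof}
A switch has as many men as women, and its men are adjacent only to its women.
This proves the first statement.
If $\{m_j,w_{j+1}\}$ is the last forward edge in the matching, then $m_{j+1}$ is unmatched.
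\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $r\ge3$ be an integer constant, to be chosen at the end, and put $\delta=1/(d^2r^5)$.
Let $\Gamma$ be a \textsc{Label Cover} instance with $\mu$ constraints.
We first build an instance $J$ from the following parts.
\begin{itemize}
\item For each constraint $e$ there are $r$ selectors.
In each of them the tracks are labeled by the pairs of $R_e$.
Every pair occurs, and we repeat pairs so that the number of tracks is odd and at least $3$.
\item For each variable $v$ and label $\sigma$ there are $\deg(v)$ switches, called the \emph{$(v,\sigma)$-switches}.
\item For $e=(u,v)$, each track labeled $(\sigma,\tau)$ in a selector of $e$ is \emph{linked} to every $(u,\sigma)$-switch and every $(v,\tau)$-switch.
A link consists of $2d$ cross edges, each joining a man of the track to a woman of the switch.
\end{itemize}
We choose the lengths so that every man of a selector, and every woman of a switch except the first, has exactly one cross edge.
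In $J$ all lists have length at most $3$, and the men of switches have lists of length at most $2$.

To obtain $I$, attach $d-3$ copies of $T_{d-2}$ to every agent of every selector, and $d-2$ copies of $T_{d-2}$ to every man of every switch.
Then $I$ extends $J$, and all its lists have length at most $d$.
For fixed $d$ and $r$, the construction takes time polynomial in $\mu$ and $|\Sigma|$.

\begin{claim}
\label{claim:yes}
If $\Gamma$ has value $1$, then $\opt(I)\le(r+2d)\mu$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:yes}]
Let $\lambda$ satisfy all constraints.
In each selector of $e=(u,v)$, take the standard matching for a track labeled $(\lambda(u),\lambda(v))$.
Turn on all $(v,\lambda(v))$-switches and leave the other switches idle.
Use the default matching in all forcing gadgets.

By Lemma~\ref{lem:standard}, the selectors contain $r\mu$ blocking edges.
No cross edge blocks: either its man is on an idle track, or its woman is in a switch that is on, and in both cases that agent has its first choice.
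No edge of an idle switch blocks.
In a switch that is on, only the edge $\{w_1,m_1\}$ can block, since the other women have their first choices.
By Lemma~\ref{lem:local}(a) and Observation~\ref{obs:extend}, the only remaining blocking edges join the last man of such a switch to his $d-2$ ports.
There are $\sum_v\deg(v)=2\mu$ switches that are on.
So at most $r\mu+2\mu(d-1)$ edges block.
\renewcommand{\qedsymbol}{$\Diamond$}
\end{proof}

Now suppose that $\Gamma$ has value at most $\delta$.
Let $M$ be a matching of $I$ with $\beta$ blocking edges.
We will show that
\begin{equation}
\label{eq:sound}
\beta\ge(2d-3)(r-2)\mu .
\end{equation}
We may assume $\beta\le2dr\mu$.
We apply Lemmas~\ref{lem:selector} and~\ref{lem:switch} to the matching $M_J$ of $J$; by Observation~\ref{obs:extend}, the blocking edges found in this way also block $M$.
Call an agent of $J$ \emph{uncovered} if $M_J$ leaves it unmatched.
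By Lemma~\ref{lem:local}(c), the forcing gadgets of an uncovered selector agent contain at least $d-3$ blocking edges, and those of an uncovered man of a switch contain at least $d-2$.

For a selector $S$, let $\beta(S)$ count the blocking edges among the edges of $S$, the cross edges at $S$, and the edges of the forcing gadgets owned by agents of $S$.
Let $\chi(S)$ be the number of cross edges at $S$ that belong to $M$, and define
\[
\cost(S)=\beta(S)+(d-2)\chi(S).
\]
Let $X$ be the total number of uncovered men in switches.
Each cross edge has one end in a selector and one end in a switch.
Hence no edge is counted in two of the numbers $\beta(S)$, and Lemma~\ref{lem:switch} gives $\sum_S\chi(S)\le X$.
The forcing gadgets owned by men of switches contain at least $(d-2)X$ blocking edges, none of which is counted in any $\beta(S)$.
Therefore
\begin{equation}
\label{eq:sum}
\sum_S\cost(S)\le\beta\qquad\text{and}\qquad X\le\beta .
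\end{equation}

For a variable $v$, let $\Lambda(v)$ be the set of labels $\sigma$ for which all $(v,\sigma)$-switches are touched.
Call a constraint $e=(u,v)$ \emph{supported} if $R_e$ contains a pair from $\Lambda(u)\times\Lambda(v)$.

\begin{claim}
\label{claim:cost}
Every selector $S$ of an unsupported constraint has $\cost(S)\ge2d-3$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:cost}]
Suppose first that $S$ has a shifted track.
As the constraint is unsupported, this track is linked to an untouched switch.
Let $\{m,w\}$ be a cross edge of that link.
The man $m$ is matched along his forward edge, so he prefers $w$ to his partner.
The woman $w$ has neither her first choice, because the switch is untouched, nor her second choice $m$.
So all $2d$ edges of the link block.

Suppose now that $S$ has no shifted track.
Lemma~\ref{lem:selector}(a) contributes $1$ to $\cost(S)$.
Lemma~\ref{lem:selector}(b) gives a blocking edge and an uncovered agent, which contribute $1+(d-3)=d-2$.
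Lemma~\ref{lem:selector}(c) gives either $\chi(S)\ge1$, or a blocking edge and an uncovered agent; both cases contribute $d-2$.
Nothing is counted twice.
Indeed, the three parts give blocking edges of different kinds, and the uncovered agent is a woman or sink agent in (b), but a man or source agent in (c).
The total is $1+2(d-2)=2d-3$.
\renewcommand{\qedsymbol}{$\Diamond$}
\end{proof}

\begin{claim}
\label{claim:few}
At most $2\mu/r$ constraints are supported.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:few}]
Every touched switch has an uncovered man by Lemma~\ref{lem:switch}.
Together with~\eqref{eq:sum}, this gives
\[
\sum_{e=(u,v)}\bigl(|\Lambda(u)|+|\Lambda(v)|\bigr)=\sum_v\deg(v)\,|\Lambda(v)|\le X\le2dr\mu .
\]
So at most $\mu/r$ constraints have $|\Lambda(u)|+|\Lambda(v)|>2dr^2$.
All other constraints have $|\Lambda(u)|\cdot|\Lambda(v)|\le d^2r^4$; let $\mu'$ of them be supported.
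Give each variable $v$ an independent, uniformly random label from $\Lambda(v)$, or an arbitrary label if $\Lambda(v)$ is empty.
In expectation, at least $\mu'/(d^2r^4)$ constraints are satisfied.
Hence $\mu'\le d^2r^4\delta\mu=\mu/r$.
\renewcommand{\qedsymbol}{$\Diamond$}
\end{proof}

By Claims~\ref{claim:cost} and~\ref{claim:few}, at least $r(\mu-2\mu/r)=(r-2)\mu$ selectors have cost at least $2d-3$.
With~\eqref{eq:sum}, this proves~\eqref{eq:sound}.
Finally, choose $r$ so large that
\[
(2d-3)\,\frac{r-2}{r+2d}>2d-3-\varepsilon .
\]
By Claim~\ref{claim:yes} and~\eqref{eq:sound}, a $(2d-3-\varepsilon)$-approximation then distinguishes value $1$ from value at most $\delta$.
This is $\NP$-hard by Theorem~\ref{thm:lc}.
\end{proof}

\subsection{Instances without elitist rings}
The source rings above are elitist.
We can avoid this by letting the shift start at an edge next to the ring.

\begin{theorem}
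\label{thm:nonelitist}
For every $\varepsilon>0$, ASR with lists of length at most $d$ and no elitist ring is $\NP$-hard to approximate within $2d-4-\varepsilon$.
\end{theorem}
\begin{proof}
In each selector of $J$, add two agents $s_i'$ and $s_i''$ for every $i$.
Make $s_i''$ the entry of track $i$ in place of $s_i$, and set
\[
L(s_i)=(s_i',s_{i+1},s_{i-1}),\qquad L(s_i')=(s_i'',s_i),\qquad L(s_i'')=(s_i',w^i).
\]
Obtain $I$ as before, attaching $d-3$ copies of $T_{d-2}$ to the new agents as well.

An elitist ring would be a cycle of length at least $3$ of the map that sends each agent to its first choice.
In a forcing gadget this map leads along $y,z,x,p$ to the owner.
From a sink agent, a man or a woman, it leads backwards along the track, into the $2$-cycle $s_i'',s_i'$ of a selector or the $2$-cycle $m_1,w_1$ of a switch.
It sends $s_i$ to $s_i'$.
So all its cycles have length $2$, and $I$ has no elitist ring.

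To the standard matching for track $i$ we now add $\{s_i,s_i'\}$ and all edges $\{s_j',s_j''\}$ with $j\ne i$.
The agent $s_i$ has its first choice, as do $s_j'$ and $s_j''$ for $j\ne i$.
By the argument of Lemma~\ref{lem:standard}, the only blocking edge in the selector is $\{s_i',s_i''\}$.
Thus Claim~\ref{claim:yes} still holds.

Next we check Claim~\ref{claim:cost} with $2d-4$ in place of $2d-3$.
The case of a shifted track is unchanged, so let $S$ have none.
Lemma~\ref{lem:selector}(b) and its proof are unaffected and contribute $d-2$.
If no $s_i$ is matched to $s_i'$, then Proposition~\ref{prop:ring} gives an uncovered source agent and a blocking edge in the source ring, which contribute another $d-2$.
If some $s_i$ is matched to $s_i'$, then the entry $s_i''$ is uncovered or matched along its forward edge.
The proof of Lemma~\ref{lem:selector}(c) then applies to track $i$.
It gives a cross edge in $M$, or an uncovered man or entry whose forward edge blocks, and again this contributes another $d-2$.

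Inequalities~\eqref{eq:sum} and Claim~\ref{claim:few} hold as before.
We obtain the gap $(2d-4)(r-2)/(r+2d)$, and the theorem follows for large $r$.
\end{proof}

The bound in Claim~\ref{claim:yes} does not depend on the number of labels.
Both theorems therefore extend to fixed-parameter algorithms.

\begin{corollary}
\label{cor:fpt}
Under ETH, the factors in Theorems~\ref{thm:bounded} and~\ref{thm:nonelitist} cannot be achieved in time $f(\opt)\,n^{O(1)}$ for any computable $f$.
\end{corollary}
\begin{proof}
Guruswami et al.~\cite{GLRSW} proved the following under ETH.
For some $\eta>0$, no fixed-parameter algorithm distinguishes satisfiable binary constraint systems from those of value at most $1-\eta$, where the parameter is the size of the constraint graph and the alphabet is part of the input.
Consider the game that asks one player for a satisfying pair of values for a random constraint, asks the other player for the value of a random one of its two variables, and checks consistency.
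It is a projection game, of value $1$ in the first case and at most $1-\eta/2$ in the second.
By Rao's theorem~\cite{Rao}, a number of parallel repetitions that depends only on $\eta$ and $\delta$ lowers the latter value to at most $\delta$.
So for every $\delta>0$, the problem of Theorem~\ref{thm:lc} has no fixed-parameter algorithm with parameter $\mu$.

Our reductions are polynomial in $\mu$ and $|\Sigma|$, and give $\opt\le(r+2d)\mu$ for instances of value $1$.
Running a supposed approximation algorithm with the time limit for this value of the parameter would thus solve that problem in fixed-parameter time.
\end{proof}

\section{Discussion}
\label{sec:discussion}
Theorems~\ref{thm:three}, \ref{thm:unbounded}, \ref{thm:bounded} and~\ref{thm:nonelitist} together prove Theorem~\ref{thm:main}.
Combined with the algorithms of Bir\'o et al.~\cite{BMM}, they describe ASR for every bound on the list length, under the stated complexity assumptions:
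\begin{itemize}
\item for $d\le2$, the problem is solvable in polynomial time;
\item for each fixed $d\ge3$, it is $\Wone$-hard and its best approximation factor is exactly $2d-3$;
\item for unbounded lists, a linear factor is achievable and no computably sublinear factor is.
\end{itemize}
In the worst case, then, one cannot improve on computing a stable partition and omitting one agent from each odd cycle.

For unbounded lists we used $\FPT\ne\Wone$ to go beyond $n^{1-\varepsilon}$.
We do not know whether there is a constant $c>0$ for which the factor $cn$ is $\NP$-hard to achieve.
It would also be interesting to find the exact threshold for bounded lists when the objective is the number of agents in blocking pairs, or the largest number of blocking pairs at one agent~\cite{GM}.

\end{document}
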